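\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Co}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A dimension-free comparison of fractional isoperimetric deficits]{A dimension-free comparison\\ of fractional isoperimetric deficits}
\author{Claude}
\date{Autonomous unpublished manuscript}

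\begin{document}

\begin{abstract}
Balls minimise all the fractional perimeters at fixed volume, so every set carries a one-parameter family of isoperimetric deficits. It is conjectured that the deficits of higher order control those of lower order in a sharp form, which does not deteriorate as the dimension grows.

In this article, we prove this control up to an absolute constant. Specifically, in every dimension $n\ge3$ and for all $0<s<t\le1$, the deficit of order $s$ is at most $C$ times the deficit of order $t$, with $C$ independent of $n$, $s$ and $t$.

We also deduce a comparison for the $W^{s,1}$-seminorms of functions, we show that $C$ cannot be smaller than $1$ for any pair of orders, and we prove that, in high dimension, balls are not extremal in the interpolation inequality between volume, perimeter and fractional perimeter.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

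The fractional perimeters, see~\cite{CRS,Vis}, form a scale of functionals joining the volume to the classical perimeter. Each of them is minimised by balls at fixed volume, see~\cite{AL,FS}. A harder question is how the isoperimetric inequalities of different orders compare. Symmetrisation decreases both of the perimeters involved, and so it gives no direct information on their ratio.

This paper studies that comparison, with particular attention to the dimension. The results are of three types:
\begin{enumerate}
\item {\em Comparison results for sets:} the isoperimetric deficit is nondecreasing in the order, up to an absolute constant;
\item {\em Comparison results for functions:} the same is true for the amount by which symmetrisation decreases the $W^{s,1}$-seminorm;
\item {\em Optimality results:} spherical shells show that the constant cannot be smaller than $1$, and that a natural sharp interpolation inequality is false.
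\end{enumerate}

\subsection{Isoperimetric deficits of different orders}

Given a measurable set $E\subset\Rn$ and $s\in(0,1)$, we let $\Co E:=\Rn\setminus E$ and
\[
\Per_s(E):=\int_E\int_{\Co E}\frac{dx\,dz}{|x-z|^{n+s}}.
\]
We write $\Per_0(E):=|E|$, and we denote by $\Per_1(E)$ the perimeter in the sense of De Giorgi. If $0<|E|<+\infty$, we let $E^*$ be the open ball centred at the origin with $|E^*|=|E|$, and we define
\[
\PP_s(E):=\frac{\Per_s(E)}{\Per_s(B_1)}\qquad\mbox{and}\qquad
\delta_s(E):=\frac{\Per_s(E)}{\Per_s(E^*)}-1\ge0 .
\]
We call $\delta_s(E)$ the {\em deficit of order $s$}.

Di Castro, Novaga, Ruffini and Valdinoci~\cite{DNRV} proved that, for $s<t$,
\begin{equation}\label{old}
\delta_s(E)\le C(n,s,t)\,\delta_t(E).
\end{equation}
Their work led to the conjecture, recorded in~\cite{FLZ}, that $\PP_s(E)^{1/(n-s)}$ is nondecreasing in $s$. In terms of deficits, this reads
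\begin{equation}\label{conj}
1+\delta_s(E)\le\big(1+\delta_t(E)\big)^{\frac{n-s}{n-t}} .
\end{equation}
For small deficits, \eqref{conj} predicts~\eqref{old} with a constant close to $(n-s)/(n-t)$, hence bounded independently of all the parameters.

For $t=1$, inequality~\eqref{conj} is the solution of a problem of Maz'ya. It was established in the plane in~\cite{FI,LYYYZ}, in $\R^3$ in~\cite{FLZ}, and in every dimension by Frank, Ivanisvili, Lin, Yang, Yang, Yuan and Zhang. They prove in~\cite[Theorem~1.2]{FILYYYZ} that, for $n\ge2$ and every set of finite perimeter and finite positive measure,
\begin{equation}\label{frank}
\delta_s(E)\le\Big(1+\frac{c_{n,s}}{s}\,\delta_1(E)\Big)^s-1\le c_{n,s}\,\delta_1(E),
\end{equation}
with an explicit $c_{n,s}\in(s,1)$. Their argument uses the normal and the surface measure of $\partial E$, which are not available when only a fractional perimeter is controlled. For $t<1$, inequality~\eqref{conj} is proved in~\cite{ACMM} for nearly spherical sets.

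Our main result gives the uniformity predicted by~\eqref{conj}, for all sets and all pairs of orders.

\begin{theorem}\label{MAIN}
There exists an absolute constant $C_\star$ with the following property. Let $n\ge3$ and $0<s<t\le1$, and let $E\subset\Rn$ be measurable, with $0<|E|<+\infty$ and $\Per_t(E)<+\infty$. Then
\[
\delta_s(E)\le C_\star\,\delta_t(E).
\]
\end{theorem}

Theorem~\ref{MAIN} falls short of the sharp inequality~\eqref{conj}. That inequality would follow if one could take $C_\star=1$, and we do not prove this.

By passing to level sets, one obtains a version for functions. We let
\[
[u]_{s}:=\int_{\Rn}\int_{\Rn}\frac{|u(x)-u(z)|}{|x-z|^{n+s}}\,dx\,dz,
\]
and we denote by $u^*$ the symmetric decreasing rearrangement of $u$.

\begin{corollary}\label{FUN}
Let $n\ge3$, $0<s<t<1$ and $R>0$. Let $u\in W^{t,1}(\Rn)$ be nonnegative, with $|\{u>0\}|\le|B_R|$. Then
\[
\frac{[u]_s-[u^*]_s}{\Per_s(B_R)}\le C_\star\,\frac{[u]_t-[u^*]_t}{\Per_t(B_R)} .
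\]
\end{corollary}

The proof of Theorem~\ref{MAIN} compares the harmonic extensions of $\chi_E$ and $\chi_{E^*}$ to hyperbolic space. These extensions satisfy a Schwarz lemma, see~\cite{Bur}, which is an equality at every point in the case of a ball. We use it twice. First, it gives a wave inequality for the difference of the integrated distribution functions, and this bounds {\em averages} over a range of levels in terms of $\delta_t(E)$. Second, it survives symmetrisation, and this prevents the difference from concentrating on the few levels that determine $\delta_s(E)$. The second step is what removes the dependence on the dimension.

Deriving isoperimetry from a sharp gradient bound is an idea of Bakry and Ledoux~\cite{BL} in the Gaussian setting. The comparison of distribution functions through isoperimetry is in the tradition of Talenti~\cite{Tal}, see also~\cite{NT,Kul}.

\subsection{Spherical shells and the interpolation inequality}

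One may wonder whether the constant in Theorem~\ref{MAIN} improves when $s$ is much smaller than $t$. Indeed, for a union of $N$ equal balls that are very far apart, $1+\delta_s$ is approximately $N^{s/n}$. This suggests that $c_{n,s}$ could be replaced by $s$ in the first inequality in~\eqref{frank}. That statement is equivalent to
\begin{equation}\label{interp}
\PP_s(E)\le\PP_0(E)^{1-s}\,\PP_1(E)^s,
\end{equation}
which says that balls are extremal in the classical interpolation inequality between volume and perimeter (for this inequality with a non-sharp constant, see e.g.~\cite{PS}). In high dimension, neither of these improvements holds.

\begin{theorem}\label{SHELL}
For $\rho\in(0,1)$, let $E_\rho:=B_1\setminus B_\rho\subset\Rn$. Then, for all $0<s<t\le1$,
\begin{equation}\label{lim}
\lim_{\rho\nearrow1}\ \lim_{n\to+\infty}\frac{\delta_s(E_\rho)}{\delta_t(E_\rho)}=1 .
\end{equation}
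Moreover, the set $E_{3/5}$ violates~\eqref{interp} for every $s\in(0,1)$ if $n\ge20$, and for every $s$ sufficiently close to $1$ if $n\ge12$.
\end{theorem}

Thus, for each pair of orders, the best constant in~\eqref{old} that is valid for all $n\ge3$ lies between $1$ and $C_\star$. For $t=1$ it equals $1$, by~\eqref{frank} and~\eqref{lim}.

\subsection{Open problems}
The main question left open is whether Theorem~\ref{MAIN} holds with $C_\star=1$. By~\eqref{lim}, a proof of this fact, or of~\eqref{conj}, has to be asymptotically exact on sets with a cavity. It would also be interesting to find the first dimension in which~\eqref{interp} fails, and to decide whether~\eqref{interp} holds for convex sets in every dimension.

\subsection{Organisation of the paper}
Section~\ref{S2} introduces the extension and expresses the deficits in terms of it. Section~\ref{S3} contains the wave inequality and Section~\ref{S4} the non-concentration estimate. These are combined in Section~\ref{S5}, where we prove Theorem~\ref{MAIN} and Corollary~\ref{FUN}. The computations for spherical shells, leading to Theorem~\ref{SHELL}, are in Section~\ref{S6}.

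The letter $C$ denotes positive {\em absolute} constants, which may change from line to line. We write $a\asymp b$ when $a/C\le b\le Ca$. We also let $\omega_n:=|B_1|$ and $a_\pm:=\max\{\pm a,0\}$.

\section{The hyperbolic extension and its level sets}\label{S2}

We start with the fractional perimeter of the ball. Let $L:=2\sqrt{1-|z|^2}$, with $z$ uniformly distributed in the unit ball of $\R^{n-1}$, be the length of a random chord of $B_1$.

\begin{lemma}\label{ball}
For $n\ge2$ and $\sigma\in(0,1)$, we have that
\begin{equation}\label{perball}
\Per_\sigma(B_1)=\frac{n\,\omega_n^2}{\sigma(1-\sigma)}\,\frac{\EE L^{1-\sigma}}{\EE L}
\end{equation}
and
\begin{equation}\label{chord}
\bigg(\frac{\sqrt{2\pi(n+1)}}{8}\bigg)^{\sigma}\le\frac{\EE L^{1-\sigma}}{\EE L}\le\bigg(\frac{n+1}{2\pi}\bigg)^{\sigma/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use polar coordinates for $x-z$ and we slice $B_1$ along each direction. A chord of length $L$ contributes
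\[
\int_0^\infty\min\{r,L\}\,r^{-1-\sigma}\,dr=\frac{L^{1-\sigma}}{\sigma(1-\sigma)}.
\]
Since $\omega_n=\omega_{n-1}\EE L$, this gives~\eqref{perball}.

The Wallis integrals $J_n:=\int_{-\pi/2}^{\pi/2}\cos^n\tau\,d\tau$ decrease in $n$ and satisfy $J_nJ_{n+1}=2\pi/(n+1)$. Hence
\begin{equation}\label{wallis}
\frac{2\pi}{n+1}\le J_n^2\le\frac{2\pi}{n}.
\end{equation}
Also, $\EE L=J_n$ and $\EE L^2=8/(n+1)$. Jensen's inequality, applied to the law of $L$ weighted by $L/\EE L$ and to the law of $L$ itself, yields
\[
\bigg(\frac{\EE L^2}{\EE L}\bigg)^{-\sigma}\le\frac{\EE L^{1-\sigma}}{\EE L}\le(\EE L)^{-\sigma},
\]
and~\eqref{chord} follows.
\end{proof}

In the rest of this section and in Sections~\ref{S3} and~\ref{S4}, we assume that
\begin{equation}\label{standing}
n\ge3,\qquad t\in(0,1),\qquad|E|=|B_1|\qquad\mbox{and}\qquad\Per_t(E)<+\infty .
\end{equation}

We endow $\HH:=\Rn\times(0,+\infty)$ with the metric $y^{-2}(|dx|^2+dy^2)$, whose volume element is $y^{-n-1}dx\,dy$. The symbols $\nabla$, $\dv$ and $\Delta$, as well as norms and scalar products of vector fields, refer to this metric. In particular,
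\[
\Delta=y^2\sum_{i=1}^n\partial_{x_i}^2+\mathcal D,\qquad\mbox{where}\qquad\mathcal D:=(y\partial_y)^2-n\,y\partial_y .
\]
The Poisson kernel of $\HH$ is the probability density $p_y(x)$ on $\Rn$ proportional to $y^n(y^2+|x|^2)^{-n}$. We consider the harmonic functions
\[
U(x,y):=(p_y*\chi_E)(x)\qquad\mbox{and}\qquad W(x,y):=(p_y*\chi_{B_1})(x).
\]
They take values in $(0,1)$ and tend to $0$ as $|x|\to+\infty$, locally uniformly in $y$. Their integrals in $x$ both equal $\omega_n$.

The distribution function of a one-dimensional marginal of $p_1$ is
\[
\Psi(S):=\frac1{J_{n-1}}\int_{-\infty}^S(1+r^2)^{-\frac{n+1}2}\,dr,
\]
so the extension of the half-space $\{x_1>0\}$ is $\Psi(x_1/y)$. Here $\arsinh(x_1/y)$ is the signed hyperbolic distance from $\{x_1=0\}$. The Poisson extension commutes with the isometries of $\HH$, and therefore
\begin{equation}\label{Xi}
W=\Psi(\Xi),\qquad\mbox{with}\qquad\Xi(x,y):=\frac{1-|x|^2-y^2}{2y},
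\end{equation}
since $\arsinh\Xi$ is the signed distance from the unit hemisphere. A direct computation shows that
\begin{equation}\label{Xi2}
y\,\partial_y\Xi=-(y+\Xi),\qquad|\nabla\Xi|^2=|x|^2+(y+\Xi)^2=1+\Xi^2\qquad\mbox{and}\qquad\Delta\Xi=(n+1)\,\Xi .
\end{equation}
We define $I:(0,1)\to(0,+\infty)$ by
\begin{equation}\label{I}
I(\Psi(S)):=\sqrt{1+S^2}\,\Psi'(S),\qquad\mbox{so that}\qquad I'(\Psi(S))=-\frac{nS}{\sqrt{1+S^2}} .
\end{equation}
Then $I$ is concave, $I(0^+)=0$ and $|\nabla W|=I(W)$. The next result is the Schwarz lemma mentioned in the introduction. We include its short proof.

\begin{lemma}\label{schwarz}
We have that $|\nabla U|\le I(U)$ in $\HH$.
\end{lemma}

\begin{proof}
We pass to the ball model, centred at the given point. Then $E$ becomes a subset $\widetilde E$ of the sphere, and the value of $U$ at the centre is the normalised measure of $\widetilde E$. The derivative of $U$ in a unit direction $e$ is a fixed positive multiple of $\int_{\widetilde E}\xi\cdot e\,d\xi$. Among sets of given measure, this integral is maximised by a spherical cap. The extension of a cap is the composition of $W$ with an isometry, so it satisfies the claimed bound with equality.
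\end{proof}

We will use the following elementary estimates, in which
\[
k(S):=\frac{\sqrt n}{1+nS^2}.
\]

\begin{lemma}\label{psi}
For every $S\in\R$, we have that
\begin{equation}\label{psi1}
\frac{\sqrt n}{C}\,\chi_{\{nS^2\le3/2\}}\le\Psi'(S)\le2k(S)
\end{equation}
and
\begin{equation}\label{psi2}
\frac{nS_-}{1+S^2}\le\frac{\Psi'(S)}{\Psi(S)}\le\frac{nS_-+\sqrt n}{1+S^2}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds in~\eqref{psi1} follow from~\eqref{wallis} and from
\[
1+\frac{nS^2}2\le(1+S^2)^{\frac{n+1}2}\le e^{\frac{(n+1)S^2}2}.
\]
The lower bound in~\eqref{psi2} follows from~\eqref{I} and the concavity inequality $I(\lambda)\ge\lambda I'(\lambda)$.

For the upper bound, let $f:=(1+S^2)\Psi'/(nS_-+\sqrt n)$. This function vanishes at $-\infty$ and decreases for $S>0$. For $S<0$,
\[
\frac{f'}{\Psi'}=\frac{(n-1)|S|}{n|S|+\sqrt n}+\frac{n(1+S^2)}{(n|S|+\sqrt n)^2}
=\frac{n^2S^2+(n-1)\sqrt n\,|S|+n}{(n|S|+\sqrt n)^2}\le1 .
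\]
Hence $f\le\Psi$, as desired.
\end{proof}

We now introduce the main objects of the proof, namely
\[
N(S,y):=\int_{\Rn}\Big[\big(W(x,y)-\Psi(S)\big)_+-\big(U(x,y)-\Psi(S)\big)_+\Big]\,dx
\]
and
\[
H(y):=\int_\R N(S,y)\,\Psi'(S)\,dS .
\]
The function $N$ is continuous. The Riesz rearrangement inequality~\cite[Theorem~3.7]{LL} gives that
\begin{equation}\label{riesz}
\int_AU(x,y)\,dx\le\int_{A^*}W(x,y)\,dx\qquad\mbox{whenever }|A|<+\infty .
\end{equation}
Choosing $A:=\{U(\cdot,y)>\Psi(S)\}$, we find that $N\ge0$. Together with~\eqref{Xi}, this shows that
\begin{equation}\label{supp}
N(S,y)=0\qquad\mbox{if}\quad2yS\ge1-y^2 .
\end{equation}
Moreover, $(W-\lambda)_+\le(1-\lambda)W$ and $(U-\lambda)_+\ge(U-\lambda)\chi_E$ for $\lambda\in(0,1)$. Therefore
\begin{equation}\label{dom}
0\le N(S,y)\le\int_E\int_{\Co E}p_y(x-z)\,dx\,dz=:N_0(y).
\end{equation}

If $q$ is a radial probability density on $\Rn$, a change of variable gives that
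\begin{equation}\label{mellin}
\int_0^\infty y^{-n}q\Big(\frac xy\Big)\,\frac{dy}{y^{1+\sigma}}=\frac{1}{n\omega_n\,|x|^{n+\sigma}}\int_{\Rn}|z|^\sigma q(z)\,dz .
\end{equation}
In particular, by~\eqref{standing},
\begin{equation}\label{dom2}
\int_0^\infty N_0(y)\,\frac{dy}{y^{1+t}}<+\infty .
\end{equation}

The natural unit of length is $1/\sqrt n$, the size of a typical chord of $B_1$. Accordingly, we always write
\[
\theta:=\sqrt n\,y,\qquad\mbox{and we let}\qquad A_\sigma:=\int_0^\infty H(y)\,\theta^{-\sigma}\,\frac{dy}y .
\]

\begin{lemma}\label{repr}
For every $\sigma\in(0,t]$, we have that $\sigma(1-\sigma)A_\sigma\asymp\omega_n\,\delta_\sigma(E)$.
\end{lemma}

\begin{proof}
Since $U$ and $W$ have the same integral in $x$,
\[
2H(y)=\int_{\Rn}(W^2-U^2)\,dx=\int_{\Rn}U(1-U)\,dx-\int_{\Rn}W(1-W)\,dx .
\]
Furthermore,
\[
\int_{\Rn}U(1-U)\,dx=\int_E\int_{\Co E}(p_y*p_y)(x-z)\,dx\,dz,
\]
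and similarly for $W$. Let $Z$, $Z'$ be independent random vectors with density $p_1$. By~\eqref{mellin},
\[
A_\sigma=\frac{\EE|Z+Z'|^\sigma}{2n\omega_n\,n^{\sigma/2}}\,\Per_\sigma(B_1)\,\delta_\sigma(E).
\]
A beta integral gives $\EE|Z|^2=n/(n-2)\le3$. Also, $|Z|$ and $1/|Z|$ have the same law, so the event $\{|Z|\ge1,\ Z\cdot Z'\ge0\}$ has probability $1/4$. Hence
\[
\frac14\le\EE|Z+Z'|^\sigma\le\sqrt6 .
\]
The claim now follows from Lemma~\ref{ball}.
\end{proof}

\section{A wave inequality and averages over the levels}\label{S3}

The goal of this section is to bound averages of $N$ with respect to $S$ in terms of $A_t$. We first show that $\mathcal DN\ge(1+S^2)\partial_S^2N+(n+1)S\partial_SN$, in the following weak sense.

\begin{lemma}\label{wave}
For every nonnegative $\eta\in C^\infty_c(\R)$, the function $y\mapsto\int_\R N\eta\,dS$ is smooth, and
\begin{equation}\label{waveeq}
\mathcal D\int_\R N\eta\,dS\ge\int_\R N\Big[\big((1+S^2)\eta\big)''-(n+1)(S\eta)'\Big]\,dS .
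\end{equation}
\end{lemma}

\begin{proof}
We define
\[
F(\lambda):=\int_\R(\lambda-\Psi(S))_+\,\eta(S)\,dS\qquad\mbox{and}\qquad\Theta:=I^2F''.
\]
Then $F$ is smooth and convex, and it vanishes near $0$. Hence $F(U)$ has compact support in $x$, locally uniformly in $y$. Since $U$ is harmonic, Lemma~\ref{schwarz} gives that
\[
\mathcal D\int_{\Rn}F(U)\,dx=\int_{\Rn}F''(U)\,|\nabla U|^2\,dx\le\int_{\Rn}\Theta(U)\,dx,
\]
and equality holds for $W$. Subtracting, we obtain that
\[
\mathcal D\int_\R N\eta\,dS\ge\int_{\Rn}\big(\Theta(W)-\Theta(U)\big)\,dx=\int_\R N\,\frac{d}{dS}\Theta'(\Psi(S))\,dS .
\]
Finally, $\Theta(\Psi(S))=(1+S^2)\Psi'\eta$, whence $\Theta'(\Psi(S))=((1+S^2)\eta)'-(n+1)S\eta$.
\end{proof}

\begin{proposition}\label{average}
For every $R\ge1$ and $y>0$, we have that
\begin{equation}\label{av1}
\sqrt n\int_{\{\sqrt n|S|<R\}}N(S,y)\,dS\le C\,R^{1-t}\,\theta^t\,(1-t)A_t .
\end{equation}
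Moreover,
\begin{equation}\label{av2}
\sqrt n\int_0^\infty\int_{\{\sqrt n|S|<R\}}N(S,y)\,dS\;\theta^{-t}\,\frac{dy}y\le C\,R^{1-t}A_t .
\end{equation}
\end{proposition}

\begin{proof}
We fix $y_0>0$ and we let
\[
\xi(y):=y^{-t}\min\Big\{1,\Big(\frac{y_0}y\Big)^{n-2t}\Big\}\qquad\mbox{and}\qquad\nu(S):=\int_0^\infty N(S,y)\,\xi(y)\,\frac{dy}y .
\]
By~\eqref{dom} and~\eqref{dom2}, $\nu$ is nonnegative, bounded and continuous.

The adjoint of $\mathcal D$ with respect to $dy/y$ is $(y\partial_y)^2+ny\partial_y$. It multiplies both $y^{-t}$ and $y^{t-n}$ by $-t(n-t)$. In addition, $y\xi'$ jumps by $-(n-2t)y_0^{-t}$ at $y_0$. We multiply~\eqref{waveeq} by $\xi$ and we integrate by parts. There is no contribution from $y=+\infty$, thanks to~\eqref{supp}. The error produced by a smooth cutoff at $y\asymp\varepsilon$ vanishes as $\varepsilon\searrow0$, thanks to~\eqref{dom2}. Setting $p:=1-t$, we obtain that
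\begin{equation}\label{tested}
(n-2t)\,y_0^{-t}\int_\R N(S,y_0)\,\eta\,dS\le\int_\R\nu\,\mathcal A\eta\,dS,
\end{equation}
where
\begin{align*}
\mathcal A\eta&:=-\big((1+S^2)\eta\big)''+(n+1)(S\eta)'-t(n-t)\eta\\
&\phantom{:}=-(1+S^2)\eta''+(n-3)S\eta'+p(n-2+p)\eta .
\end{align*}
By mollification, \eqref{tested} extends to every nonnegative, compactly supported $\eta$ whose second derivative is a finite measure.

Now we let
\[
g(S):=(1+2nS^2)^{-p/2}\qquad\mbox{and}\qquad\tau:=\frac{2nS^2}{1+2nS^2}.
\]
We have that $Sg'=-p\tau g$ and
\[
(1+S^2)g''=p\,\big(2n(1-\tau)+\tau\big)\big((p+2)\tau-1\big)\,g .
\]
Consequently,
\[
\mathcal Ag=p\,(1-\tau)\,g\,\big[3n-2+p-(2n-1)(p+2)\tau\big].
\]
The square bracket is at most $3n$. It is negative when $\tau\ge3/4$, that is, when $nS^2\ge3/2$. Hence, by~\eqref{psi1},
\[
\mathcal Ag\le Cp\sqrt n\,\Psi' .
\]
For $\varepsilon\in(0,1)$, we take $\eta:=(g-\varepsilon)_+$. The two atoms of $\eta''$ are positive, and so, as measures,
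\[
\mathcal A\eta\le Cp\sqrt n\,\Psi'-\varepsilon p\,(n-2)\,\chi_{\{g>\varepsilon\}} .
\]
We also have that $\int_\R\nu\Psi'\,dS\le n^{t/2}A_t$ and $n-2t\ge n-2\ge n/3$. Thus~\eqref{tested} yields
\begin{equation}\label{both}
y_0^{-t}\int_\R N(S,y_0)(g-\varepsilon)_+\,dS+\varepsilon p\int_{\{g>\varepsilon\}}\nu\,dS\le Cp\,n^{\frac{t-1}2}A_t .
\end{equation}
Both terms on the left are nonnegative, and $g(R/\sqrt n)\ge R^{-p}/2$. Keeping the first term and sending $\varepsilon\searrow0$ gives~\eqref{av1}. Keeping the second term, with $\varepsilon:=g(R/\sqrt n)$, and sending $y_0\to+\infty$ gives~\eqref{av2}.
\end{proof}

\section{Symmetrisation and a non-concentration estimate}\label{S4}

The function $H$ is essentially the average of $N$ over the interval $\{\sqrt n|S|<1\}$. On this interval, \eqref{av1} only provides a bound of order $\theta^t$, which is too weak for large $\theta$. On the other hand, \eqref{av1} bounds the average over the longer interval $\{\sqrt n|S|<\theta\}$ independently of $\theta$. In this section we show that the long averages control the short ones.

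For each $y>0$, we let $U^*(\cdot,y)$ be the symmetric decreasing rearrangement of $U(\cdot,y)$. We set
\[
w:=W-U^*\qquad\mbox{and}\qquad D(S,y):=\int_{\{\Xi(\cdot,y)>S\}}w(x,y)\,dx .
\]
By~\eqref{riesz},
\begin{equation}\label{conc}
\int_{B_r}w(x,y)\,dx\ge0\qquad\mbox{for every }r>0 .
\end{equation}
In particular, $D\ge0$. We also consider the unit vector field
\[
X:=\frac{\nabla\Xi}{\sqrt{1+\Xi^2}} .
\]

\begin{lemma}\label{divergence}
The function $w$ is locally Lipschitz, and $\dv(wX)\ge0$ almost everywhere in $\HH$.
\end{lemma}

\begin{proof}
By Lemma~\ref{schwarz}, the function $v:=\arsinh\Psi^{-1}(U)$ is $1$-Lipschitz in $\HH$. We claim that the same is true of $v^*:=\arsinh\Psi^{-1}(U^*)$.

To check this, let $d$ be the distance between $(x,y)$ and $(x',y')$, and let $c<v^*(x,y)$. Then $\{v(\cdot,y)>c\}$ has the measure of a ball of radius $r>|x|$. The distance between $(z,y)$ and $(z',y')$ is at most $d$ whenever $|z-z'|\le|x-x'|$, and so
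\[
\{v(\cdot,y')>c-d\}\supset\{v(\cdot,y)>c\}+\big\{|z|\le|x-x'|\big\} .
\]
By the Brunn--Minkowski inequality, the set on the left has at least the measure of a ball of radius $r+|x-x'|>|x'|$. Thus $v^*(x',y')>c-d$, which proves the claim.

As a result, $|\nabla U^*|\le I(U^*)$ almost everywhere. Moreover, \eqref{Xi2} and~\eqref{I} give that $X\cdot\nabla W=I(W)$ and $\dv X=-I'(W)$. Hence
\[
\dv(wX)\ge I(W)+I'(W)(U^*-W)-I(U^*),
\]
and the right-hand side is nonnegative because $I$ is concave.
\end{proof}

In the rest of this section, we fix
\begin{equation}\label{ab}
b\in\Big[\frac5{\sqrt n},\,1\Big]\qquad\mbox{and}\qquad a\in(0,2].
\end{equation}
In particular, $n\ge25$. We first prove the non-concentration estimate for $D$.

\begin{lemma}\label{forD}
We have that
\[
\int_{8b}^\infty\int_{-b}^\infty D(S,y)\,k(S)\,dS\,\frac{dy}{y^{1+a}}\le\frac Cb\int_{4b}^\infty\int_{-2b}^{-b}D(S,y)\,dS\,\frac{dy}{y^{1+a}} .
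\]
\end{lemma}

\begin{proof}
We fix a smooth $\zeta:\R\to[0,1]$, with $\zeta=0$ in $(-\infty,-2]$ and $\zeta=1$ in $[-1,+\infty)$, and we define
\[
\phi(S):=\zeta\Big(\frac Sb\Big)\int_S^\infty k(r)\,dr\qquad\mbox{and}\qquad\varrho(y):=y^{-a}\min\Big\{\Big(\frac y{4b}-1\Big)_+,\,1\Big\}.
\]
We notice that $-2\varrho\le y\varrho'\le2y^{-a}$. We take the test function
\[
\Gamma:=y^n\,\varrho(y)\,\frac{\sqrt{1+\Xi^2}}{y+\Xi}\,\phi(\Xi),
\]
extended by zero outside $\{y\ge4b,\ \Xi\ge-2b\}$. This set is compact in $\HH$, and $y+\Xi\ge2b$ on it. Hence $\Gamma$ is nonnegative, Lipschitz and compactly supported.

By~\eqref{Xi2}, we have that $X\cdot\nabla\Xi=\sqrt{1+\Xi^2}$ and $X\cdot\nabla y=-y(y+\Xi)/\sqrt{1+\Xi^2}$. It follows that $X\cdot\nabla\Gamma=-y^nG(\Xi,y)$, where
\[
G(S,y):=\bigg[(n-1)\varrho+y\varrho'+\varrho\,\frac{1+S^2}{(y+S)^2}\bigg]\phi(S)-\varrho\,\frac{1+S^2}{y+S}\,\phi'(S).
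\]
Since $G$ vanishes for $S\le-2b$, Lemma~\ref{divergence} and Fubini's Theorem give that
\begin{equation}\label{DG}
0\le\int_{4b}^\infty\int_{\Rn}w\,G(\Xi,y)\,dx\,\frac{dy}y=\int_{4b}^\infty\int_{-2b}^\infty D\,\partial_SG\,dS\,\frac{dy}y .
\end{equation}

We now estimate $\partial_SG$. For $S\in[-2b,-b]$, we have that
\[
|\phi|+b|\phi'|+b^2|\phi''|\le C,\qquad1+S^2\le5\qquad\mbox{and}\qquad y+S\ge2b .
\]
Since $b^{-2}\le n$, we deduce that
\begin{equation}\label{G1}
|\partial_SG|\le\frac{Cn}{b}\,y^{-a}.
\end{equation}
For $S\ge-b$, we have that $\phi'=-k$, and so
\[
\partial_SG=-\bigg[(n-1)\varrho+y\varrho'+2\varrho\,\frac{1+S^2}{(y+S)^2}\bigg]k+\frac{2\varrho\,\phi\,(yS-1)}{(y+S)^3}+\varrho\,\frac{\big((1+S^2)k\big)'}{y+S}.
\]
Where $D\ne0$, we know that $2yS<1-y^2$, so the second term is nonpositive. To deal with the third term, we observe that
\[
\big((1+S^2)k\big)'=-\frac{2(n-1)S}{1+nS^2}\,k\le\sqrt n\,k\qquad\mbox{and}\qquad y+S\ge3b\ge\frac{15}{\sqrt n}.
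\]
Therefore, where $S\ge-b$ and $D\ne0$,
\begin{equation}\label{G2}
\partial_SG\le-\Big(n-3-\frac n{15}\Big)\varrho\,k\le-\frac n2\,\varrho\,k .
\end{equation}
Since $D\ge0$, the desired result follows from~\eqref{DG}, \eqref{G1} and~\eqref{G2}.
\end{proof}

The next result allows us to go back from $D$ to $N$.

\begin{lemma}\label{DN}
We have that $N\le D$. Moreover, for every $y\ge4b$,
\begin{equation}\label{DNeq}
\int_{-2b}^{-b}D(S,y)\,dS\le C\int_{-3b}^{-b/2}N(S,y)\,dS .
\end{equation}
\end{lemma}

\begin{proof}
We fix $y$. Given $\lambda=\Psi(S)$, we consider the concentric, possibly empty, balls
\[
P_\lambda:=\{W(\cdot,y)>\lambda\}\qquad\mbox{and}\qquad Q_\lambda:=\{U^*(\cdot,y)>\lambda\}.
\]
Then $N=\int_{P_\lambda}(W-\lambda)\,dx-\int_{Q_\lambda}(U^*-\lambda)\,dx$ and $D=\int_{P_\lambda}w\,dx$. Consequently,
\begin{equation}\label{id1}
D=N+\int_{P_\lambda\triangle Q_\lambda}|U^*-\lambda|\,dx,
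\end{equation}
which proves the first claim. Similarly, by~\eqref{conc},
\begin{equation}\label{id2}
N=\int_{Q_\lambda}w\,dx+\int_{P_\lambda\triangle Q_\lambda}|W-\lambda|\,dx\ge\int_{P_\lambda\triangle Q_\lambda}|W-\lambda|\,dx .
\end{equation}

From now on, $y\ge4b$. We let $\lambda_1:=\Psi(-2b)$ and $\lambda_2:=\Psi(-b)$. Integrating the lower bound in~\eqref{psi2} and using~\eqref{ab}, we see that
\begin{equation}\label{gap}
\min\bigg\{\frac{\lambda_1}{\Psi(-3b)},\ \frac{\Psi(-b/2)}{\lambda_2}\bigg\}\ge\Big(1+\frac{3b^2}5\Big)^{n/2}\ge1+\frac{3nb^2}{10}\ge8 .
\end{equation}
We claim that
\begin{equation}\label{eight}
U^*(x,y)\le8\,W(x,y)\qquad\mbox{whenever}\quad U^*(x,y)>\lambda_1 .
\end{equation}
Indeed, let $r:=|x|$ and recall from~\eqref{Xi2} that $r^2\le1+\Xi^2$. In the ball $\{\Xi(\cdot,y)\ge-3b\}$, the upper bound in~\eqref{psi2} gives that
\[
-r\,\partial_r\log W=\frac{\Psi'(\Xi)}{\Psi(\Xi)}\,\frac{r^2}y\le\frac{3nb+\sqrt n}{4b}\le\frac{7n}8 .
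\]
Hence, for $x\ne0$ in this ball, the monotonicity of $U^*$ and~\eqref{conc} yield
\[
U^*(x,y)\le\frac1{|B_r|}\int_{B_r}W(z,y)\,dz\le\frac{W(x,y)}{|B_r|}\int_{B_r}\Big(\frac r{|z|}\Big)^{7n/8}dz=8\,W(x,y).
\]
At the origin, \eqref{conc} gives $U^*(0,y)\le W(0,y)$. Outside this ball, or everywhere if it is empty, we conclude by monotonicity and~\eqref{gap} that $U^*\le8\Psi(-3b)\le\lambda_1$. This proves~\eqref{eight}.

Now we fix $x$, and we let $K$ be the interval with endpoints $U^*=U^*(x,y)$ and $W=W(x,y)$. We claim that
\begin{equation}\label{point}
\int_{K\cap[\lambda_1,\lambda_2]}|U^*-\lambda|\,\frac{d\lambda}\lambda\le8\int_{K\cap[\lambda_1/8,\,8\lambda_2]}|W-\lambda|\,\frac{d\lambda}\lambda .
\end{equation}
We may assume that the left-hand side is positive, and we distinguish two cases.

If $U^*<W$, we let $m:=\min\{W,\lambda_2\}$, so that $m>\max\{U^*,\lambda_1\}$. The left-hand side of~\eqref{point} is at most $(m-U^*)^2/m$. The domain of the integral on the right contains $[(m+U^*)/2,\,m]$, so this integral is at least $(m-U^*)^2/(8m)$.

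If $U^*>W$, then $U^*>\lambda_1$ and $W<\lambda_2$. By~\eqref{eight}, we have that $U^*\le8W$ and $K\subset[\lambda_1/8,8\lambda_2]$. The left-hand side of~\eqref{point} is at most $(U^*-W)^2/(2W)$, and the integral on the right is at least $(U^*-W)^2/(2U^*)$. This completes the proof of~\eqref{point}.

Apart from the endpoints of $K$, we have that $\lambda\in K$ if and only if $x\in P_\lambda\triangle Q_\lambda$. Thus, integrating~\eqref{point} in $x$ and using~\eqref{id1}, \eqref{id2} and~\eqref{gap}, we find that
\[
\int_{-2b}^{-b}D\,\frac{\Psi'}\Psi\,dS\le9\int_{-3b}^{-b/2}N\,\frac{\Psi'}\Psi\,dS .
\]
By~\eqref{psi2} and~\eqref{ab}, $\Psi'/\Psi\asymp nb$ in $[-3b,-b/2]$. This gives~\eqref{DNeq}.
\end{proof}

Combining Lemmata~\ref{forD} and~\ref{DN} with~\eqref{psi1}, we arrive at the following estimate.

\begin{proposition}\label{nonconc}
If $a$ and $b$ are as in~\eqref{ab}, then
\[
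\int_{8b}^\infty\int_{-b}^\infty N\,\Psi'\,dS\;\theta^{-a}\,\frac{dy}y\le\frac Cb\int_{4b}^\infty\int_{-3b}^{0}N\,dS\;\theta^{-a}\,\frac{dy}y .
\]
\end{proposition}

\section{Comparison of the deficits, and proofs of Theorem~\ref{MAIN} and Corollary~\ref{FUN}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
The case $t=1$ is contained in~\eqref{frank}. Since the deficits are invariant under dilations, we may therefore assume~\eqref{standing}. We let $M:=(1-t)A_t$. By Lemma~\ref{repr}, it suffices to prove that
\begin{equation}\label{goal}
A_s\le\frac{C\,t\,M}{s(1-s)} .
\end{equation}

We set $a:=t$ if $t\le1/2$, and $a:=2$ if $t>1/2$. In both cases, $s<a\le4t$. For all $R$, $T\ge1$, we have that
\begin{equation}\label{unified}
\sqrt n\int_{\{\theta>T\}}\int_{\{\sqrt n|S|<R\}}N\,dS\;\theta^{-a}\,\frac{dy}y\le C\,R^{1-t}\,T^{t-a}M .
\end{equation}
This follows from~\eqref{av2} if $t\le1/2$, and by integrating~\eqref{av1} if $t>1/2$.

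We claim that, for every $T\ge1$,
\begin{equation}\label{tail}
\int_{\{\theta>8T\}}H\,\theta^{-a}\,\frac{dy}y\le C\,T^{-a}M .
\end{equation}
To prove it, we let $b:=T/\sqrt n$, and we split the integral defining $H$ according to whether $|S|\ge b$ or $|S|<b$.

Where $2^jb\le|S|<2^{j+1}b$, we know from~\eqref{psi1} that $\Psi'\le2\sqrt n\,(2^jT)^{-2}$. Hence, by~\eqref{unified}, the region $\{|S|\ge b\}$ contributes to~\eqref{tail} at most
\[
C\sum_{j\ge0}(2^jT)^{-1-t}\,T^{t-a}M\le C\,T^{-a}M .
\]
For the region $\{|S|<b\}$, there are three cases.
\begin{itemize}
\item If $T\le5$, we use the bound $\Psi'\le2\sqrt n$ and~\eqref{unified} with $R:=5$.
\item If $5<T\le\sqrt n$, then~\eqref{ab} holds. By Proposition~\ref{nonconc} and~\eqref{unified} with $R:=3T$, the contribution is at most $CT^{-1}T^{1-t}T^{t-a}M=CT^{-a}M$.
\item If $T>\sqrt n$, then $y>8b>8$ in the domain of integration. Thus $(1-y^2)/(2y)<-b$, and the contribution vanishes by~\eqref{supp}.
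\end{itemize}
This proves~\eqref{tail}.

For $\theta>8$, we can write
\[
\theta^{a-s}=8^{a-s}\bigg(1+(a-s)\int_1^{\theta/8}T^{a-s-1}\,dT\bigg).
\]
Therefore, by~\eqref{tail} and Tonelli's Theorem,
\begin{equation}\label{large}
\int_{\{\theta>8\}}H\,\theta^{-s}\,\frac{dy}y\le CM\Big(1+\frac{a-s}s\Big)\le\frac{C\,t\,M}s .
\end{equation}

Next, we show that
\begin{equation}\label{small}
\int_{\{\theta\le8\}}H\,\theta^{-s}\,\frac{dy}y\le\frac{CM}{1-s} .
\end{equation}
If $1-s\le2(1-t)$, the left-hand side is at most $8A_t\le16M/(1-s)$. Otherwise, $t-s>(1-s)/2$. In this case, we use~\eqref{psi1} and~\eqref{av1} on dyadic intervals, to obtain that
\[
H\le C\sum_{j\ge0}4^{-j}\,2^{j(1-t)}\,\theta^tM\le C\,\theta^tM .
\]
The left-hand side of~\eqref{small} is then at most $CM/(t-s)$, and~\eqref{small} follows again.

Since $s<t$, the estimates~\eqref{large} and~\eqref{small} imply~\eqref{goal}.
\end{proof}

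\begin{proof}[Proof of Corollary~\ref{FUN}]
We use the fractional co-area formula of Visintin~\cite{Vis}, namely
\[
[u]_\sigma=2\int_0^\infty\Per_\sigma(\{u>\lambda\})\,d\lambda .
\]
In particular, almost every level set of $u$ has finite $t$-perimeter. Let $r(\lambda)\le R$ be the radius of the ball $\{u^*>\lambda\}$. For $\sigma\in\{s,t\}$, we have that
\[
\frac{[u]_\sigma-[u^*]_\sigma}{\Per_\sigma(B_R)}=2\int_{\{\lambda>0\,:\;r(\lambda)>0\}}\Big(\frac{r(\lambda)}R\Big)^{n-\sigma}\delta_\sigma(\{u>\lambda\})\,d\lambda .
\]
Since $(r(\lambda)/R)^{n-s}\le(r(\lambda)/R)^{n-t}$, the claim follows by applying Theorem~\ref{MAIN} to the level sets.
\end{proof}

\section{Spherical shells, and proof of Theorem~\ref{SHELL}}\label{S6}

We first estimate the interaction between the cavity of a shell and its exterior.

\begin{lemma}\label{shell}
Let $n\ge2$ and $\rho$, $\sigma\in(0,1)$. Then
\begin{equation}\label{shell1}
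\PP_\sigma(E_\rho)=1+\rho^n\big(\rho^{-\sigma}-2\beta_\sigma\big),
\end{equation}
where
\begin{equation}\label{shell2}
0\le\beta_\sigma\le(1-\sigma)\,\mu^\sigma\,\frac{\EE L}{\EE L^{1-\sigma}}\qquad\mbox{and}\qquad\mu:=\frac{\sqrt{1-\rho^2+\rho^2/n}}{1-\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in B_1$ and $e\in\partial B_1$, let $\ell(x,e)$ be the distance from $x$ to $\partial B_1$ in the direction $e$. In polar coordinates,
\begin{align*}
\Per_\sigma(E_\rho)&=\Per_\sigma(B_1)+\Per_\sigma(B_\rho)-2\int_{B_\rho}\int_{\Co B_1}\frac{dz\,dx}{|x-z|^{n+\sigma}}\\
&=(1+\rho^{n-\sigma})\Per_\sigma(B_1)-\frac{2n\omega_n^2\rho^n}\sigma\,\langle\ell^{-\sigma}\rangle,
\end{align*}
where $\langle\cdot\rangle$ denotes the average over $B_\rho\times\partial B_1$. By~\eqref{perball}, this is~\eqref{shell1}, with
\[
\beta_\sigma=(1-\sigma)\,\langle\ell^{-\sigma}\rangle\,\frac{\EE L}{\EE L^{1-\sigma}} .
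\]
Furthermore,
\[
\frac12\Big(\frac1{\ell(x,e)}+\frac1{\ell(x,-e)}\Big)=\frac{\sqrt{1-|x|^2+(x\cdot e)^2}}{1-|x|^2}.
\]
By Jensen's inequality, the average in $e$ of this quantity is at most $\sqrt{1-|x|^2+|x|^2/n}\,/(1-|x|^2)$, which is increasing in $|x|$. Hence $\langle\ell^{-\sigma}\rangle\le\langle\ell^{-1}\rangle^\sigma\le\mu^\sigma$, and~\eqref{shell2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SHELL}]
We have that $\PP_0(E_\rho)=1-\rho^n$, and~\eqref{shell1} also holds for $\sigma=1$, with $\beta_1:=0$. For fixed $\rho$ and $\sigma\in(0,1]$, it follows from~\eqref{chord} and~\eqref{shell2} that $\beta_\sigma\to0$ as $n\to+\infty$. Consequently,
\[
\delta_\sigma(E_\rho)=\PP_\sigma(E_\rho)\,(1-\rho^n)^{-\frac{n-\sigma}n}-1=\rho^n\big(1+\rho^{-\sigma}+o(1)\big).
\]
The inner limit in~\eqref{lim} is thus $(1+\rho^{-s})/(1+\rho^{-t})$, and this proves~\eqref{lim}.

Now we take $\rho:=3/5$ and $\alpha:=5/3$. By the weighted inequality of arithmetic and geometric means, \eqref{interp} fails as soon as the quantity
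\begin{equation}\label{excess}
\rho^{-n}\Big(\PP_s(E_\rho)-(1-s)\PP_0(E_\rho)-s\,\PP_1(E_\rho)\Big)=2(1-s-\beta_s)-(1-s+s\alpha-\alpha^s)
\end{equation}
is positive. Since $s-s^j\le(j-1)s(1-s)$ for $j\ge1$, we see that
\begin{equation}\label{cost}
1-s+s\alpha-\alpha^s=\sum_{j\ge2}\frac{(s-s^j)(\log\alpha)^j}{j!}\le s(1-s)(\alpha\log\alpha-\alpha+1)<0.185\,s(1-s).
\end{equation}

If $n\ge20$, then
\[
\frac{8\mu}{\sqrt{2\pi(n+1)}}\le\frac{8\sqrt{0.658}}{0.64\sqrt{42\pi}}<0.9 .
\]
Hence, by~\eqref{chord} and~\eqref{shell2},
\[
2(1-s-\beta_s)\ge2(1-s)(1-0.9^s)\ge0.2\,s(1-s).
\]
In view of~\eqref{cost}, the quantity in~\eqref{excess} is positive for every $s\in(0,1)$.

If $n\ge12$, then $\EE L=J_n\le J_{12}=231\pi/1024$, and~\eqref{shell2} gives that
\[
\limsup_{s\nearrow1}\frac{\beta_s}{1-s}\le\mu\,\EE L\le\frac{\sqrt{0.67}}{0.64}\cdot\frac{231\pi}{1024}<0.907 .
\]
Since $2(1-0.907)>0.185$, the quantity in~\eqref{excess} is positive for $s$ sufficiently close to $1$.
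\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM} G. Alberti, G. Cozzi, A. Massaccesi and J. Mirmina, {\em Stability of the ball in isoperimetric inequalities between two fractional perimeters}, preprint (2026), arXiv:2605.07543.

\bibitem{AL} F. J. Almgren and E. H. Lieb, {\em Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. {\bf 2} (1989), 683--773.

\bibitem{BL} D. Bakry and M. Ledoux, {\em L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. {\bf 123} (1996), 259--281.

\bibitem{Bur} B. Burgeth, {\em A Schwarz lemma for harmonic and hyperbolic-harmonic functions in higher dimensions}, Manuscripta Math. {\bf 77} (1992), 283--291.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, {\em Nonlocal minimal surfaces}, Comm. Pure Appl. Math. {\bf 63} (2010), 1111--1144.

\bibitem{DNRV} A. Di Castro, M. Novaga, B. Ruffini and E. Valdinoci, {\em Nonlocal quantitative isoperimetric inequalities}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 2421--2464.

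\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, {\em Balls maximize fractional perimeter at fixed perimeter in $\R^3$}, preprint (2026), arXiv:2612.14454.

\bibitem{FI} R. L. Frank and P. Ivanisvili, {\em Sharp comparison between the perimeter and its fractional analogue in two dimensions}, preprint (2026), arXiv:2609.14513.

\bibitem{FILYYYZ} R. L. Frank, P. Ivanisvili, X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, {\em A sharp fractional perimeter inequality and a comparison of isoperimetric deficits}, preprint (2026), arXiv:2612.22544.

\bibitem{FS} R. L. Frank and R. Seiringer, {\em Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. {\bf 255} (2008), 3407--3430.

\bibitem{Kul} A. Kulikov, {\em Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. {\bf 32} (2022), 938--949.

\bibitem{LL} E. H. Lieb and M. Loss, {\em Analysis}, second edition, Graduate Studies in Mathematics 14, American Mathematical Society, Providence, 2001.

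\bibitem{LYYYZ} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, {\em A sharp planar fractional isoperimetric inequality}, preprint (2026), arXiv:2609.19052.

\bibitem{NT} F. Nicola and P. Tilli, {\em The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. {\bf 230} (2022), 1--30.

\bibitem{PS} A. C. Ponce and D. Spector, {\em A note on the fractional perimeter and interpolation}, C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 960--965.

\bibitem{Tal} G. Talenti, {\em Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3} (1976), 697--718.

\bibitem{Vis} A. Visintin, {\em Generalized coarea formula and fractal sets}, Japan J. Indust. Appl. Math. {\bf 8} (1991), 175--201.

\end{thebibliography}

\end{document}
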